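\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calh}{\mathcal H}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pf}{\noindent\underline{Proof}. }
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf THE UNIVERSAL PROPERTY OF THE WEIL ALGEBRA\\ OF A HOPF ALGEBRA}\\
\vspace{0.4cm}
{\bf\large A proof by adjoining the differential}\\
\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dubois-Violette and Landi showed that the Weil algebra $W(\calh)$ of a Hopf
algebra $\calh$ is initial among the $\calh$-operations with connections. We
give a short and complete proof. The differential of $W(\calh)$ is written as
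the commutator with an extra linear form $D$ whose contraction is the counit.
The Cartan formula then becomes a case of the product rule, and the operation
in $W(\calh)$ is inherited from multilinear forms. The same model shows that
the cohomology and the invariant cohomology of $W(\calh)$ are trivial, over any
field.
\end{abstract}

\tableofcontents
\parskip 1ex

\section{Introduction}

The subject of this note is the main theorem of \cite{DVL}. There
Dubois-Violette and Landi carry Cartan's theory of operations and algebraic
connections \cite{Ca} over from Lie algebras to Hopf algebras. They define the
Weil algebra $W(\calh)$ as the differential envelope of the graded algebra
$C(\calh)$ of multilinear forms on $\calh$. Their theorem says that exactly one
operation of $\calh$ in $W(\calh)$ makes $C(\calh)\to W(\calh)$ a connection,
and that the resulting object is initial among the $\calh$-operations with
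connections (Proposition 12 and Theorem 13 in the arXiv version of \cite{DVL}).

The difficulty lies in the existence of the operation. In \cite{DVL} the
envelope is built first, following \cite{CK}. The contractions are then
prescribed on connection forms and curvature forms. It remains to check that
they extend consistently and that the extension obeys each axiom; these checks
are left to the reader.

We reverse the order: the contractions come first and the differential last.
The formulas which define $i_h$ and $L_h$ on $C(\calh)$ make sense unchanged
for multilinear forms on $\calh\oplus\K$. The additional coordinate is a linear
form $D$ with $i_h(D)=\eps(h)$. Modulo $D^2$ the commutator $d=[D,\cdot\,]$ is a
differential, and $W(\calh)$ is the subalgebra generated by $C(\calh)$ and
$dC(\calh)$. Thus the contractions are only ever restricted, and there is no
extension problem. The theorem of \cite{DVL} is Theorem~\ref{main} below. We
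also recover Theorem 14 of \cite{DVL}, on cohomology, as Theorem~\ref{coh}.
Only definitions are taken from \cite{DVL}.

Several ingredients are known. Making a differential inner by adjoining an
element is Woronowicz's method of the extended bimodule \cite[\S4]{Wo}. An
embedding of the universal forms on an ungraded algebra in its free product with
$\K[\tau]$, by $da\mapsto[\tau,a]$, is stated by Ginzburg and Schedler
\cite[end of \S3]{GS}. Representing forms by left multiplications and their
commutators with $d$ is a device of Cuntz and Quillen \cite[\S1]{CQ}. The Cartan
formula with a counit term occurs in \cite{SW}. For Lie algebras, an initial
object among noncommutative operations with connections is given by Alekseev and
Meinrenken \cite[\S3.1]{AM}. What we add is the choice $i_h(D)=\eps(h)$ and its
realization on multilinear forms.

The ground field $\K$ is arbitrary. Algebras and their homomorphisms are unital,
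algebras are associative, and gradings are by $\mathbb N$. We write $|a|$ for
the degree and $[\ ,\ ]$ for the graded commutator. The Hopf algebra
$(\calh,\Delta,\eps,S)$ may have any dimension, and $S$ need not be invertible.
Subscripts on the letters $g,h\in\calh$ always denote Sweedler components with
the sum omitted, as in $\Delta h=h_1\otimes h_2$. The right adjoint action is
$\ad(h)g=S(h_1)gh_2$.

\section{Operations and preoperations}

This section recalls the axioms of \cite{DVL} and separates those which involve
the differential from those which do not.

\subsection{Definitions}\label{defs}

Let $\Omega$ be a graded differential algebra. Let $i_h$ be endomorphisms of
degree $-1$ of $\Omega$, depending linearly on $h\in\calh$, and put
\begin{equation}\label{cartan}
L_h=di_h+i_hd+\eps(h)I .
\end{equation}
One calls $\Omega$ an {\sl $\calh$-operation} if $i_\one=0$ and
\begin{align}
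i_h(ab)&=i_{h_1}(a)L_{h_2}(b)+(-1)^{|a|}a\,i_h(b),\label{iprod}\\
i_gL_h&=L_{h_1}i_{\ad(h_2)g},\label{equiv}\\
L_gL_h&=L_{gh}.\label{module}
\end{align}
By (\ref{cartan}), $d$ commutes with the $L_h$. This fact, the Leibniz rule and
(\ref{iprod}) give
\begin{equation}\label{bracket}
[d,i_h](ab)=[d,i_{h_1}](a)\,L_{h_2}(b)+a\,[d,i_h](b).
\end{equation}
Hence every $\calh$-operation also satisfies
\begin{equation}\label{Lprod}
L_h(ab)=L_{h_1}(a)L_{h_2}(b),\qquad L_h(\one)=\eps(h)\one,\qquad L_\one=I .
\end{equation}

By a {\sl preoperation} we mean a graded algebra with endomorphisms $i_h$ and
$L_h$ of degrees $-1$ and $0$, linear in $h$, which satisfy (\ref{iprod}),
(\ref{equiv}), (\ref{module}) and (\ref{Lprod}). So an $\calh$-operation is a
preoperation with $i_\one=0$, equipped with a differential for which
(\ref{cartan}) holds.

An element $z$ is {\sl invariant} if $L_h(z)=\eps(h)z$ for all $h$, and
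{\sl basic} if moreover $i_h(z)=0$ for all $h$. The product rules (\ref{iprod})
and (\ref{Lprod}) have two immediate consequences. A subalgebra with homogeneous
generators is stable under the $i_h$ and $L_h$ as soon as it contains the images
of the generators. The two-sided ideal generated by a homogeneous basic element
is stable, so the quotient by it is again a preoperation.

\subsection{The Cartan formula for an inner differential}

\begin{lemma}\label{inner}
Let $D$ be an element of degree $1$ of a preoperation such that $D^2=0$ and
\begin{equation}\label{D}
L_h(D)=\eps(h)D,\qquad i_h(D)=\eps(h)\one\qquad(h\in\calh).
\end{equation}
Then $d=[D,\cdot\,]$ is a differential for which $(\ref{cartan})$ holds.
\end{lemma}

\pf The map $d$ is an antiderivation, and $d^2=[D^2,\cdot\,]=0$. For $a$ of
degree $n$, rule (\ref{iprod}) gives
\[
i_h(Da)=L_h(a)-D\,i_h(a),\qquad i_h(aD)=i_h(a)D+(-1)^n\eps(h)a .
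\]
Since $da=Da-(-1)^naD$, we get $i_h(da)=L_h(a)-\eps(h)a-d\,i_h(a)$. \qed

\section{Multilinear forms and connections}

Connections are defined in terms of certain operators on $C(\calh)$. We
introduce these operators with $\calh$ replaced by a module $E$, which costs
nothing more.

\subsection{The preoperation $C(E)$}

Let $E$ be a right $\calh$-module and let $u:\calh\to E$ be a linear map with
\begin{equation}\label{u}
u(\ad(h)g)=u(g)\cdot h .
\end{equation}
The tensor algebra $T(E)$ is a right $\calh$-module by
$(st)\cdot h=(s\cdot h_1)(t\cdot h_2)$ and $\one\cdot h=\eps(h)\one$. For a
monomial $t=x_1\cdots x_n$ of $T(E)$, put
\begin{equation}\label{J}
J_h(t)=\sum_{t=ss'}(-1)^{|s|}\;s\;u(h_1)\;(s'\cdot h_2),
\end{equation}
where the sum runs over the $n+1$ cuts $s=x_1\cdots x_p$,
$s'=x_{p+1}\cdots x_n$.

Let $C(E)=\bigoplus_n(E^{\otimes n})^*$ be the graded algebra of multilinear
forms on $E$. Its product is $(\Phi\Psi)(st)=\Phi(s)\Psi(t)$, where
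$|s|=|\Phi|$ and $|t|=|\Psi|$. Define
\begin{equation}\label{iL}
(i_h\Psi)(t)=\Psi(J_h(t)),\qquad (L_h\Psi)(t)=\Psi(t\cdot h),
\end{equation}
with $i_h=0$ in degree $0$.

\begin{lemma}\label{forms}
With these operators $C(E)$ is a preoperation.
\end{lemma}

\pf Relations (\ref{module}) and (\ref{Lprod}) follow directly from the
definition of the action on $T(E)$. For (\ref{iprod}), evaluate $\Phi\Psi$ on
(\ref{J}). If $|s|<|\Phi|$, the inserted vector is an argument of $\Phi$, and
these cuts give $i_{h_1}(\Phi)L_{h_2}(\Psi)$. The other cuts give
$(-1)^{|\Phi|}\Phi\,i_h(\Psi)$.

Relation (\ref{equiv}) is the transpose of
$J_{\ad(h_2)g}(t\cdot h_1)=J_g(t)\cdot h$, and this holds cut by cut. Indeed
$\Delta(\ad(h)g)=\ad(h_2)g_1\otimes S(h_1)g_2h_3$. So, omitting the common sign,
the term of the cut $t=ss'$ on the left is
\[
(s\cdot h_1)\;u(\ad(h_4)g_1)\;\bigl(s'\cdot h_2S(h_3)g_2h_5\bigr)
=(s\cdot h_1)\,(u(g_1)\cdot h_2)\,(s'\cdot g_2h_3),
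\]
which is the term $\bigl(s\,u(g_1)\,(s'\cdot g_2)\bigr)\cdot h$ on the right.
\qed

\subsection{Algebraic connections}\label{conn}

Take $E=\calh$ with the action $x\cdot h=\ad(h)x$, and $u(h)=h-\eps(h)\one$.
Condition (\ref{u}) holds because $\ad(h)\one=\eps(h)\one$ and
$\eps(\ad(h)g)=\eps(h)\eps(g)$. The operators (\ref{iL}) on $C=C(\calh)$ are
then those written down in \cite[\S4.2]{DVL}. The Hochschild differential of $C$
is not needed in what follows. For completeness, Appendix~\ref{app} checks that
it relates $i_h$ to $L_h$ by (\ref{cartan}).

A {\sl connection} on an $\calh$-operation $\Omega$ is a homomorphism of graded
algebras $\alpha:C\to\Omega$ which commutes with all the $i_h$ and $L_h$. A
{\sl morphism} $(\Omega,\alpha)\to(\Omega',\alpha')$ of $\calh$-operations with
connections is a homomorphism $f$ of graded differential algebras which commutes
with the $i_h$ and satisfies $f\circ\alpha=\alpha'$.

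\section{The initial $\calh$-operation with connection}

We now apply Lemma~\ref{forms} to a module with one more dimension, and find
$W(\calh)$ as a subquotient of its algebra of forms.

\subsection{Adjoining the differential}

Take
\[
E=\calh\oplus\K e,\qquad e\cdot h=\eps(h)e,\qquad
u(h)=h-\eps(h)\one+\eps(h)e ,
\]
with the adjoint action on $\calh$. Condition (\ref{u}) holds as before. The
projection $E\to\calh$ respects the actions and the maps $u$. It therefore
embeds $C$ in $C(E)$, compatibly with the $i_h$ and $L_h$. Let $D\in E^*$ be
given by $D(\calh)=0$ and $D(e)=1$. By (\ref{iL}), $D$ satisfies (\ref{D}). So
the subalgebra $B$ of $C(E)$ generated by $C$ and $D$ is a preoperation.

The algebra $B$ is the sum of the subspaces
\begin{equation}\label{words}
C^{n_0}DC^{n_1}D\cdots DC^{n_k}\qquad(k\geq0,\ n_j\geq0).
\end{equation}
Now $T(E)$ is the direct sum of the spaces
$\calh^{\otimes n_0}e\,\calh^{\otimes n_1}e\cdots e\,\calh^{\otimes n_k}$, and a
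form in (\ref{words}) vanishes on all of them but the one with the same indices.
So the sum of the subspaces (\ref{words}) is direct. Each of them is a copy of
$C^{n_0}\otimes\cdots\otimes C^{n_k}$, since a tensor product of duals always
injects into the dual of the tensor product. This says that $B$ is the free
product of $C$ and $\K[D]$.

The element $D^2$ is invariant, and $i_h(D^2)=\eps(h)D-D\eps(h)=0$. Hence
\[
F=B/BD^2B
\]
is a preoperation. As an algebra, $F$ is obtained from $C$ by adjoining $D$ with
the sole relation $D^2=0$. As a vector space, it is the direct sum of those
subspaces (\ref{words}) in which $n_j>0$ for $0<j<k$; in particular it contains
$C$. By Lemma~\ref{inner}, the differential $d=[D,\cdot\,]$ of $F$ satisfies
(\ref{cartan}).

\subsection{The Weil algebra and its universal property}

Let $W$ be the subalgebra of $F$ generated by $C$ and $dC$. It is a graded
differential subalgebra. Let $\alpha_W:C\to W$ be the inclusion.

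\begin{proposition}\label{op}
$W$ is an $\calh$-operation and $\alpha_W$ is a connection on it.
\end{proposition}

\pf For $\Psi\in C$, formula (\ref{cartan}) gives
\[
L_h(d\Psi)=dL_h(\Psi),\qquad i_h(d\Psi)=L_h(\Psi)-\eps(h)\Psi-d\,i_h(\Psi).
\]
So $W$ is stable under the $i_h$ and $L_h$, and only the axiom $i_\one=0$
remains. The antiderivation $i_\one$ vanishes on $C$, because $h-\eps(h)\one$
vanishes at $h=\one$. By the second formula it vanishes on $dC$, hence on $W$.
Finally, the operators of $W$ restrict to those of $C$ by construction. \qed

\begin{proposition}\label{env}
Let $\Omega$ be a graded differential algebra. Every homomorphism of graded
algebras $\alpha:C\to\Omega$ extends to exactly one homomorphism of graded
differential algebras $f:W\to\Omega$.
\end{proposition}

\pf Uniqueness holds because $C$ and $dC$ generate $W$. Let
$\lambda:\Omega\to\End(\Omega)$ be the injective homomorphism given by left
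multiplication. Since $d_\Omega^2=0$, there is an algebra homomorphism
\[
\pi:F\to\End(\Omega),\qquad \pi(\Psi)=\lambda(\alpha(\Psi)),\qquad
\pi(D)=d_\Omega .
\]
It preserves degrees, so $\pi(dw)=[d_\Omega,\pi(w)]$. The Leibniz rule of
$\Omega$ reads $[d_\Omega,\lambda(\omega)]=\lambda(d_\Omega\omega)$. Hence
$\pi(W)\subset\lambda(\Omega)$, and $f=\lambda^{-1}\circ\pi|_W$ commutes with the
differentials. \qed

Proposition~\ref{env} is the universal property which characterizes the
differential envelope of the graded algebra $C(\calh)$. Thus $W$ is the graded
differential algebra $W(\calh)$ of \cite{DVL}, and $\alpha_W$ is its canonical
injection.

\begin{theorem}[Dubois-Violette and Landi]\label{main}
Exactly one operation of $\calh$ in $W(\calh)$ makes $\alpha_W$ a connection.
For every $\calh$-operation with connection $(\Omega,\alpha)$ there is exactly
one morphism $(W(\calh),\alpha_W)\to(\Omega,\alpha)$.
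\end{theorem}

\pf Give $W$ the operation of Proposition~\ref{op}. The only possible morphism
is the map $f$ of Proposition~\ref{env}. Consider the graded subspace of those
$w\in W$ such that
\[
f(i_hw)=i_hf(w)\quad\text{and}\quad f(L_hw)=L_hf(w)\qquad\text{for all }h .
\]
It contains $C$, since $\alpha$ is a connection. It is a subalgebra by
(\ref{iprod}) and (\ref{Lprod}), and it is stable under $d$ by (\ref{cartan}).
So it is all of $W$, and $f$ is a morphism.

In particular, let $\Omega$ be $W$ with any operation for which $\alpha_W$ is a
connection. Then $f$ is the identity, so the two operations coincide. \qed

\subsection{Triviality of the cohomology and of the invariant cohomology}

The invariant elements of $W(\calh)$ form a subcomplex, whose cohomology is
written $H_I(W(\calh))$. The following argument is the usual one for universal
differential forms.

\begin{theorem}\label{coh}
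Both $H^n(W(\calh))$ and $H^n_I(W(\calh))$ equal $\K$ for $n=0$ and vanish for
$n\geq1$.
\end{theorem}

\pf The case $n=0$ is clear, as $W^0=\K\one$. Let $C^+=\bigoplus_{n\geq1}C^n$
and $U=C^+W$. The graded subspace $U$ is stable under the $L_h$.

The differential is injective on $U$. Indeed, let $v\in U$ be homogeneous and
nonzero. Then $dv=Dv\pm vD$. Here $vD$ lies in the summands (\ref{words}) of $F$
with $n_0>0$, whereas $Dv$ is a nonzero element of those with $n_0=0$.

In positive degrees $W$ is spanned by the elements $\Psi w$ and
$(d\Psi)w=d(\Psi w)\pm\Psi\,dw$, with $\Psi\in C^+$ and $w\in W$. So an element
$z$ of positive degree can be written $z=v'+dv$ with $v,v'\in U$. If $dz=0$, then
$dv'=0$, so $v'=0$ and $z=dv$. If $z$ is also invariant, then $L_h(v)-\eps(h)v$
is a closed element of $U$. It vanishes, so $v$ is invariant. \qed

\section{Further comments}

Let us compare the above with the proof in \cite{DVL}, the only earlier one
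known to us. Written in full, that proof has four parts:
\begin{itemize}
\item[(a)] the axioms are verified on $C(\calh)$;
\item[(b)] the envelope is built as the tensor algebra over $C(\calh)$ of the
kernel of a twisted product, its differential is constructed, and its universal
property is established;
\item[(c)] the contractions are shown to respect the relations among the
connection and curvature forms, so that they extend to the envelope;
\item[(d)] the axioms are verified again, on the envelope.
\end{itemize}
Here Lemma~\ref{forms} is the portion of (a) which involves no differential, and
it contains the only Hopf algebra computation of any length. Part (b) is replaced
by the description of $F$ and the map $\pi$. Part (c) shrinks to the equation
$i_h(D^2)=0$, and part (d) to Lemma~\ref{inner} and Proposition~\ref{op}.
Curvature is never used. Infinite-dimensional Hopf algebras, for which
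$C(\calh)$ is not generated in degree $1$, need no separate treatment.

The algebra $F$ satisfies all the axioms of an operation except $i_\one=0$, and
$W$ is exactly the kernel of $i_\one$ in $F$. Indeed, $W+DW$ contains $\one$ and
is stable under left multiplication by $C$ and $D$, so it equals $F$; and
$i_\one(w+Dw')=w'$ for $w,w'\in W$. Thus $i_\one$ plays the part of the
derivation $d/d\tau$ of \cite{GS}.

Finally, Theorem~\ref{coh} is proved in \cite{DVL} with a homotopy $K$ such that
$Kd+dK$ multiplies monomials by positive integers. Dividing by these integers
requires characteristic zero. The proof given here involves no division.

\appendix
\section{The Hochschild differential of $C(\calh)$}\label{app}

In \cite{DVL} the algebra $C=C(\calh)$ carries the Hochschild differential with
trivial coefficients. We call it $\delta$, to distinguish it from the
differential of $W$:
\begin{align*}
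(\delta\Psi)(x_0,\dots,x_n)={}&\eps(x_0)\Psi(x_1,\dots,x_n)
+\sum_{k=1}^n(-1)^k\Psi(x_0,\dots,x_{k-1}x_k,\dots,x_n)\\
&+(-1)^{n+1}\Psi(x_0,\dots,x_{n-1})\eps(x_n).
\end{align*}
We show that $N_h=[\delta,i_h]+\eps(h)I-L_h$ vanishes. It follows that, in the
definition of a connection, $L_h$ may be defined on $C$ either by (\ref{iL}) or
by (\ref{cartan}).

The product and the counit of $\calh$ are equivariant for the adjoint action, so
$\delta$ commutes with the $L_h$. Hence (\ref{bracket}) holds for $\delta$, and
with (\ref{Lprod}) it gives
\[
N_h(\Phi\Psi)=N_{h_1}(\Phi)L_{h_2}(\Psi)+\Phi\,N_h(\Psi).
\]
Clearly $N_h(\one)=0$. Let $\psi\in\calh^*$ and $x\in\calh$, and let $u$ be as in
\S\ref{conn}. Using $\eps\circ u=0$ and $h_1(\ad(h_2)x)=xh$, we find
\begin{align*}
([\delta,i_h]\psi)(x)&=(\delta\psi)(u(h_1),\ad(h_2)x)-(\delta\psi)(x,u(h))\\
&=\psi\bigl(x\,u(h)-u(h_1)\,\ad(h_2)x\bigr)=\psi\bigl(\ad(h)x-\eps(h)x\bigr).
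\end{align*}
So $N_h$ vanishes on linear forms, and therefore on their products. On $C^n$,
$N_h$ is the transpose of an endomorphism of $\calh^{\otimes n}$. Products of
linear forms separate the points of $\calh^{\otimes n}$, so this endomorphism is
zero, and $N_h=0$.

\end{document}
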